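\documentclass[11pt,reqno]{article}

\title{A short proof of the renewal central limit theorem\\ for random walks on surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Ha\"{\i}ssinsky, Mathieu and M\"uller for random walks on surface groups, including their renewal formulae for the drift and the variance. The renewal times are controlled by one estimate: since the Poincar\'e disc has finite Euclidean area and the group is non-amenable, the Euclidean length of the $n$th step is exponentially small in mean. No harmonic measure and no description of the boundaries of cones is needed, and a second moment suffices in place of exponential moments. The law of the trajectory between two renewals is explicit, so analyticity of the drift and the variance follows in a few lines.
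\end{abstract}

\section{Introduction}

Ha\"{\i}ssinsky, Mathieu and M\"uller \cite{HMM} showed that the trajectory of a random walk on a surface group can be cut into independent pieces whose displacements in the word metric add up exactly. The cuts are made at the \emph{renewal times} $R_1<R_2<\cdots$. At these times the walk stands at the root of a cone of a prescribed type, and it remains in that cone for ever. The purpose of this note is to give a simpler proof of the resulting central limit theorem.

The difficulty lies in the tail of the renewal times. In \cite{HMM} it is controlled through the exit time from a cone. This requires showing that cones are bounded by two geodesic rays, counting vertices in tubes around these rays, and bounding large deviations of the jumps. A separate argument, based on convergence to the boundary and on the support of the harmonic measure, shows that the walk can stay in a cone.

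We never estimate the exit time. Instead, draw the walk in the Poincar\'e disc and measure its steps with a Euclidean ruler. Because the disc has finite area, the mean length of a step is a square-summable function of its starting point. The Markov operator has norm $\rho<1$ on $\ell^2$, so the $n$th step has mean length $O(\rho^n)$. Now start close to the circle, well inside a cone, and test whether the $n$th step is shorter than a small multiple of $\rho^{n/2}$ for every $n$. By Markov's inequality the test is passed with probability at least $1/2$, and a late failure is exponentially unlikely. A walk that passes does not travel far enough to leave the cone, whatever the shape of the cone may be. Repeating the test gives exponential tails for the renewal times under a mere first moment.

A second simplification concerns the law of the pieces. The probability that a piece spells a given admissible word is just the product of the probabilities of its letters. Conditioned walks can therefore be avoided.

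The next two subsections state the results and discuss earlier work. Section~\ref{sec:not} contains the notation and two geometric lemmata. The theorems are proved in Section~\ref{sec:ren}.

\subsection{Central limit theorem}

Let $(X_i)_{i\ge1}$ be i.i.d.\ with law $\mu$ on a finitely generated group $\Gamma$, and let $Z_n=X_1\cdots X_n$. For free groups, a central limit theorem for the word length of $Z_n$ is due to Sawyer and Steger \cite{ST}. Bj\"orklund \cite{Bj} treated the Green metric on hyperbolic groups. Since \cite{HMM}, word metrics on all non-elementary hyperbolic groups have been handled in several ways. Benoist and Quint \cite{BQ} center the Busemann cocycle and use martingales, Gou\"ezel \cite{Go17} perturbs a transfer operator, and Mathieu and Sisto \cite{MS} combine deviation inequalities with a dyadic decomposition. Choi \cite{Choi} builds on the pivotal times of \cite{Go22}. These results apply to many more groups than ours, but they do not concern the times $R_n$ and do not give the formulae \eqref{eq:formulae}.

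The following is \cite[Theorem 1.1]{HMM}, with the assumption of exponential moments weakened to a second moment. The terms are defined in Sections~\ref{sec:cones} and~\ref{sec:construction}.

\begin{thm}\label{thm:CLT}
Consider a surface group $\Gamma$, its standard generating set $S$ and the word metric $d$. Suppose that $S\subset\operatorname{supp}\mu$ and $\E[d(X_1,e)^2]<\infty$. Large ubiquitous cone types exist, and for any such type the renewal times are almost surely finite and
\[
\frac{d(Z_n,e)-nv}{\sqrt n}\xrightarrow[n\to\infty]{\mathcal D}\normal(0,\sigma^2),
\]
where the constants
\begin{equation}\label{eq:formulae}
v=\frac{\E[d(Z_{R_2},Z_{R_1})]}{\E[R_2-R_1]},\qquad
\sigma^2=\frac{\E[(d(Z_{R_2},Z_{R_1})-(R_2-R_1)v)^2]}{\E[R_2-R_1]}
\end{equation}
are finite and positive.
\end{thm}

Besides the classical action of $\Gamma$ on the disc and basic probability, the proof uses Kesten's criterion for amenability and Anscombe's theorem on random sums of i.i.d.\ variables. Both are recalled in Section~\ref{sec:rw}.

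\begin{rem}
The renewal times, the notions of large and ubiquitous types, and the plan of deriving the theorem from them with the help of non-amenability are due to \cite{HMM}. Reaching a renewal by repeated trials is a standard device, see \cite{SZ}. The area argument of Lemma~\ref{lem:energy} goes back to Poincar\'e's series, and Benjamini and Schramm \cite{BS} applied such an argument to random walks on planar graphs. Karlsson \cite{Ka} used non-amenability to prove convergence of the walk in a Floyd metric, which is close in spirit to Lemma~\ref{lem:test}. Our irreducible words imitate Kesten's irreducible bridges \cite{Ke63}. The contribution of this note is to replace the exit time by the test described above, and to work directly with the explicit law of the pieces.
\end{rem}

\subsection{Analyticity of the rate of escape and asymptotic variance}

Let $\nu$ be a probability measure on $\Gamma$ and $B$ a finite subset of its support. We write $\Omega_\nu(B)$ for the open simplex of probability measures that are positive on $B$ and equal to $\nu$ elsewhere. We also recover \cite[Theorem 1.2]{HMM}, where $\nu$ is required to have exponential moments. For finitely supported measures on general hyperbolic groups, see \cite{Go17}.

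\begin{thm}\label{thm:analytic}
Let $\Gamma$ and $S$ be as in Theorem~\ref{thm:CLT}. If $\nu$ has a finite fourth moment and $S\subset\operatorname{supp}\nu$, then $v$ and $\sigma$ are real analytic functions of $\mu\in\Omega_\nu(B)$.
\end{thm}

\section{Notation and Preliminaries}\label{sec:not}

Throughout, $\Gamma=\langle a_1,b_1,\dots,a_g,b_g\mid\prod_i[a_i,b_i]\rangle$ with $g\ge2$, and $S=\{a_i^{\pm1},b_i^{\pm1}\}$. We put $|x|=d(e,x)$ for $x\in\Gamma$. The letter $K$ denotes a finite constant that may differ at each occurrence.

\subsection{Cone types}\label{sec:cones}

Cannon's \emph{cone} of $x$ is $C(x)=\{y:|y|=|x|+d(x,y)\}$, and the \emph{type} of $x$ is $T(x)=x^{-1}C(x)$. The case of equality in $|xuz|\le|x|+|uz|\le|x|+|u|+|z|$ shows that
\begin{equation}\label{eq:type}
T(xu)=\{z\in T(u):uz\in T(x)\}\qquad\text{for }u\in T(x).
\end{equation}

As in \cite{HMM}, one may instead use a strongly automatic structure. This is a finite automaton whose paths from the initial vertex spell exactly one geodesic from $e$ to each $x$. The cone $C(x)$ then consists of the endpoints of the continuations of the path of $x$, and the type of $x$ is the vertex of the automaton at which this path ends.

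In either setting the type of $x$ determines the set $x^{-1}C(x)$, which contains $e$, and we use the same symbol for both. Section~\ref{sec:ren} covers both settings, because it uses only the following properties.
\begin{itemize}
\item[(C1)] Every $y\in C(x)$ satisfies $|y|=|x|+d(x,y)$ and is joined to $x$ by a geodesic inside $C(x)$.
\item[(C2)] If $y\in C(x)$, then $C(y)\subset C(x)$.
\item[(C3)] If $xu\in C(x)$, then the type of $xu$ depends only on $u$ and on the type of $x$.
\end{itemize}
These are immediate for an automaton. For Cannon's cones they follow from the triangle inequality and \eqref{eq:type}.

A type $\bT$ is \emph{large} if it contains all elements of $\Gamma$ in some neighborhood of a point of the Gromov boundary $\partial\Gamma$. It is \emph{ubiquitous} if, for some $r$, every ball of radius $r$ contains a vertex of type $\bT$.

\subsection{Random walks on groups}\label{sec:rw}

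We always assume that $\eps:=\min_{s\in S}\mu(s)>0$ and $\E|X_1|<\infty$. The law of the walk started at $y$ is $\P_y$, and $\P=\P_e$. The Markov operator is $Pf(x)=\E[f(xX_1)]$.

Kesten's theorem \cite{Ke59} states that the Markov operator $P_S$ of the simple random walk on a non-amenable group has norm less than $1$ on $\ell^2$. It applies here, since $\Gamma$ maps onto a free group of rank $g$. Now $P$ is a convex combination of $P_S$, with weight $\eps|S|$, and of right translations, which are isometries. Hence
\begin{equation}\label{eq:gap}
\rho:=\|P\|_{\ell^2(\Gamma)\to\ell^2(\Gamma)}<1.
\end{equation}

Anscombe's theorem \cite[Section 1.3]{Gut} reads as follows. Let $(\xi_i)$ be i.i.d., centered and square integrable. Let $k(n)$ be random integers, not necessarily independent of the $\xi_i$, such that $k(n)/n$ tends in probability to a constant $c\in(0,\infty)$. Then $n^{-1/2}\sum_{i=1}^{k(n)}\xi_i$ converges in law to $\normal(0,c\,\E[\xi_1^2])$.

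\subsection{Surface groups}

Let $F$ be the regular hyperbolic $4g$-gon with angles $\alpha=\pi/(2g)$, centered at the origin of the Poincar\'e disc $\D$. The group $\Gamma$ acts on $\D$ by M\"obius transformations so that the polygons $xF$, $x\in\Gamma$, tile $\D$, and $xF$ and $yF$ share a side if and only if $x^{-1}y\in S$; see \cite[Section 4.3]{Katok}. We identify $x$ with the center of $xF$. The action is cocompact, so this identifies $\Gamma\cup\partial\Gamma$ with the closure of $\Gamma$ in the closed disc, and $\partial\Gamma$ with the unit circle. Let $\delta$ be the \emph{Euclidean} distance.

\begin{lem}\label{lem:energy}
For all $u\in\Gamma$ we have $\big(\sum_{x\in\Gamma}\delta(x,xu)^2\big)^{1/2}\le K|u|$.
\end{lem}

\begin{proof}
Fix a compact disc in $\D$ that contains $F$ and $S$. The derivative of the M\"obius transformation $x$ has the form $x'(z)=x'(0)(1-az)^{-2}$ with $a\in\D$. On our compact disc its modulus therefore varies by at most a factor independent of $x$. Thus $\delta(x,xs)^2\le K\operatorname{area}(xF)$ for $s\in S$. The Euclidean areas of the tiles add up to $\pi$, which proves the claim for $u\in S$. For general $u$, write $u$ as a product of $|u|$ generators, and use the triangle inequality and the invariance of the $\ell^2$ norm under right translations.
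\end{proof}

The next lemma serves only to show that there is a type to which Section~\ref{sec:ren} applies. Much more is known about Cannon's types for surface groups, see \cite{Sa}. We give a direct proof by counting walls, as one does for Coxeter groups.

\begin{lem}\label{lem:exist}
For every $s\in S$, Cannon's type $T(s)$ is large and ubiquitous.
\end{lem}

\begin{proof}
An even number of tiles meet at each vertex of the tiling. So every side extends to a hyperbolic line made of sides, called a \emph{wall}. The distance $d(x,y)$ is the number of walls separating $x$ from $y$. Indeed, adjacent tiles are separated by just one wall, and a hyperbolic segment from the interior of $xF$ to that of $yF$ that avoids the vertices crosses only the separating walls, once each.

Label the sides of $F$ by $S$, and let $s^-,s^+$ be the two sides adjacent to $s$. Let $H_s$ be the open half-plane that contains $s$ and is bounded by the wall between $e$ and $s$. Counting walls gives
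\[
C(s)=\Gamma\cap H_s,\qquad\text{and}\qquad s\notin T(y)\iff y^{-1}\in H_s.
\]
In particular $T(s)$ is large. For ubiquity we claim the following, for $z,z'\in\Gamma$.
\begin{itemize}
\item[$(*)$] If $z\notin H_{s^-}\cup H_s\cup H_{s^+}$ and $z'\in H_s$, then no wall separates $e$ from both $z$ and $z'$.
\end{itemize}
Suppose that a wall bounds a half-plane $H$ containing $z$ and $z'$ but not $e$. Then $H\ne H_s$, so $s\notin H$. The positions of $e,s,z,z'$ show that $\partial H$ crosses $\partial H_s$, necessarily at a vertex $p$ of the tiling. Let $q$ be the endpoint of the side $s$ nearest to $p$, and let $t\in\{s^-,s^+\}$ be the other side of $F$ at $q$. The sectors $H\setminus H_s$ and $H_t\setminus H_s$ have apexes $p$ and $q$, and each is bounded by a ray of $\partial H_s$ pointing away from the side $s$. The first has angle at most $\pi-\alpha$, and the second has angle exactly $\pi-\alpha$. If $p\neq q$, their other bounding rays cannot meet, since they would form a triangle with angle $\pi-\alpha$ at $q$ and at least $\alpha$ at $p$. So, whether or not $p=q$, the first sector lies in the second. This gives $z\in H_t$, a contradiction, and $(*)$ follows.

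Taking $z=t\in S\setminus\{s^-,s,s^+\}$ in $(*)$ shows that $\Gamma\cap H_s\cap H_t=\emptyset$. Hence for every $y$ the set $S\setminus T(y)$ is contained in a pair of adjacent sides. If $s^-,s,s^+\in T(y)$, then $(*)$ with $z=y^{-1}$ shows that $|yz'|=|y|+|z'|$ for all $z'\in C(s)$. By \eqref{eq:type} we conclude that, for all $y\in\Gamma$ and $s\in S$,
\begin{equation}\label{eq:reset}
s^-,s,s^+\in T(y)\quad\Longrightarrow\quad T(ys)=T(s).
\end{equation}

Now fix $y$ and $s$. The condition $t^-,t,t^+\in T(y)$ excludes at most four $t\in S$. Since $S\setminus T(t)=\{t^{-1}\}$, the condition $s^-,s,s^+\in T(t)$ excludes three. As $|S|\ge8$, some $t$ satisfies both, and two applications of \eqref{eq:reset} give $T(yts)=T(s)$.
\end{proof}

\section{Renewal structure and applications}\label{sec:ren}

\subsection{The construction}\label{sec:construction}

Fix a large ubiquitous type $\bT$. An index $k$ is a \emph{cut} of a finite or infinite sequence $(z_0,z_1,\dots)$ in $\Gamma$ if $z_k$ has type $\bT$ and all later terms lie in $C(z_k)$. The \emph{renewal times} $R_1<R_2<\cdots$ of \cite{HMM} are the cuts of $(Z_n)_{n\ge0}$.

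Let $w=(u_1,\dots,u_n)$ be a word with letters in $\Gamma$, and put $\mu(w)=\mu(u_1)\cdots\mu(u_n)$. Take $x$ of type $\bT$. We call $w$ \emph{irreducible} if $n\ge1$ and the cuts of $(x,xu_1,\dots,xu_1\cdots u_n)$ are exactly $0$ and $n$. By (C3) this does not depend on $x$. Let $\I$ be the set of irreducible words.

\begin{thm}\label{thm:reg}
All $R_i$ are almost surely finite, and $\E[e^{\lambda R_2}]<\infty$ for some $\lambda>0$. The words $W_i=(X_{R_i+1},\dots,X_{R_{i+1}})$, $i\ge1$, are i.i.d.\ with values in $\I$, and
\[
\P[W_i=w]=\mu(w)\qquad\text{for all }w\in\I.
\]
\end{thm}

The proof rests on two lemmata. The first is the test from the introduction. Put $\kappa=\sqrt\rho<1$.

\begin{lem}\label{lem:test}
There are an element $b\in\bT$ and a stopping time $N\ge1$ such that
\[
\P[N=\infty]\ge\tfrac12,\qquad \P[N=n]\le K\kappa^n\quad(n\ge1),
\]
and such that $bZ_n\in\bT$ for all $n\ge0$ on the event $\{N=\infty\}$.
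\end{lem}

\begin{proof}
Let $\varphi(x)=\E[\delta(x,xX_1)]$. Lemma~\ref{lem:energy} gives $\|\varphi\|_2\le K\,\E|X_1|<\infty$. By \eqref{eq:gap} we have $\|\kappa^{-n}P^n\varphi\|_2\le K\kappa^n$. Hence the function $\Phi=\sum_{n\ge0}\kappa^{-n}P^n\varphi$ lies in $\ell^2(\Gamma)$, and in particular it tends to $0$ at infinity.

Since $\bT$ is large, it contains all elements of $\Gamma$ within Euclidean distance $2\eta$ of some point $\zeta$ of the circle, for some $\eta>0$. Infinitely many elements lie within $\eta$ of $\zeta$. Put $\eta'=(1-\kappa)\eta$ and choose one of them, $b$, with $\Phi(b)\le\eta'/2$. Define
\[
N=1+\inf\{n\ge0:\delta(bZ_n,bZ_{n+1})>\eta'\kappa^n\}.
\]
If $N=\infty$, then $\delta(b,bZ_n)\le\eta$, and so $bZ_n\in\bT$, for all $n$. By Markov's inequality,
\[
\P[N=n+1]\le\frac{\E[\delta(bZ_n,bZ_{n+1})]}{\eta'\kappa^n}=\frac{\kappa^{-n}P^n\varphi(b)}{\eta'}.
\]
The right-hand side is at most $K\kappa^n$, and its sum over $n\ge0$ is $\Phi(b)/\eta'\le1/2$.
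\end{proof}

\begin{lem}\label{lem:tail}
There are $\lambda>0$ and $L$ such that $\P_y[R_1>n]\le e^{\lambda(L-n)}$ for all $y\in\Gamma$ and $n\in\Z$.
\end{lem}

\begin{proof}
Let $L=r+|b|$, with $r$ as in the definition of ubiquity. Given $y$, choose a path in the Cayley graph, of length $m\le L$, that leads from $y$ to a vertex $x$ of type $\bT$ and then inside $C(x)$ to $xb$. This is possible by (C1). Let $M$ be the first time at which the walk fails to follow this path. If it follows all $m$ steps, let $M=m+N'$, where $N'$ is the time $N$ computed from the increments $X_{m+1},X_{m+2},\dots$

Then $M\ge1$ is a stopping time. If $M=\infty$, the walk stays in $x\bT=C(x)$ from its visit to $x$ onwards, so that $R_1\le L$. Uniformly in $y$ we have $\P_y[M=\infty]\ge\eps^L/2$ and $\P_y[M=j]\le K\kappa^j$. Thus, for a small $\lambda>0$ independent of $y$,
\[
\sum_{j\ge1}e^{\lambda j}\,\P_y[M=j]\le1-\frac{\eps^L}2+K\sum_{j\ge1}(e^{\lambda j}-1)\kappa^j\le1.
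\]
The claim is trivial for $n\le L$. For $n>L$, the event $\{R_1>n\}$ forces $M<\infty$. Whether a time is a cut depends only on the trajectory from that time on. So the Markov property and induction on $n$ give
\[
\P_y[R_1>n]\le\sum_{j\ge1}\P_y[M=j]\,\sup_z\P_z[R_1>n-j]\le\sum_{j\ge1}\P_y[M=j]\,e^{\lambda(L-n+j)}\le e^{\lambda(L-n)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
By Lemma~\ref{lem:tail} and the Markov property, a given interval $[m,m+n]$ contains no renewal time with probability at most $e^{\lambda(L-n)}$. So all $R_i$ are almost surely finite, and $\P[R_2>2n+1]\le2e^{\lambda(L-n)}$.

By (C2), if $n$ is a renewal time, then the renewal times up to $n$ are exactly the cuts of the finite sequence $(Z_0,\dots,Z_n)$. It follows that $W_i\in\I$ for $i\ge1$. Likewise $W_0=(X_1,\dots,X_{R_1})$ lies in the set $\I_0$ of words whose trajectory from $e$ has its last index as its only cut.

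Conversely, let $w_0\in\I_0$ and $w_1,\dots,w_k\in\I$. Apply the same observation to $w_k,\dots,w_0$ in turn. It shows that $(W_0,\dots,W_k)=(w_0,\dots,w_k)$ if and only if the increments begin with the concatenation $w_0w_1\cdots w_k$ and the walk then stays in the cone of the point it has reached. That point has type $\bT$. With $h=\P[Z_n\in\bT\text{ for all }n]$ we obtain
\[
\P[W_0=w_0,\dots,W_k=w_k]=h\,\mu(w_0)\,\mu(w_1)\cdots\mu(w_k).
\]
The case $k=0$ gives $\sum_{w_0\in\I_0}h\,\mu(w_0)=1$. Summing over $w_0$ for general $k$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:CLT}}

Large ubiquitous types exist by Lemma~\ref{lem:exist}. Fix any such type, and for $i\ge1$ put
\[
\tau_i=R_{i+1}-R_i,\quad \ell_i=d(Z_{R_i},Z_{R_{i+1}}),\quad
\Lambda_i=\sum_{R_i<j\le R_{i+1}}|X_j|,\quad Q_i=\sum_{R_i<j\le R_{i+1}}|X_j|^2.
\]
These are functions of $W_i$, so they form an i.i.d.\ sequence of vectors. Moreover $\ell_i\le\Lambda_i$, the variable $\tau_1$ has exponential moments, and $R_k/k\to\E[\tau_1]$ almost surely.

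We first check that $\E[\Lambda_1^2]<\infty$. The law of large numbers for $|X_j|^2$ shows that $(Q_1+\dots+Q_k)/k$ tends to the finite limit $\E[\tau_1]\,\E[|X_1|^2]$. Hence $\E[Q_1]<\infty$. Expanding the square and using Cauchy--Schwarz,
\[
\E[\Lambda_1^2]\le\E[Q_1]+2\sum_{i<j}\E\big[|X_i||X_j|\1_{R_2\ge j}\big]
\le\E[Q_1]+2\,\E[|X_1|^2]\sum_{j\ge1}j\,\P[R_2\ge j]^{1/2}<\infty.
\]

Define $v$ and $\sigma^2$ by \eqref{eq:formulae}. The variables $\xi_i=\ell_i-v\tau_i$ are then i.i.d., centered and square integrable. Let $Y_n=|Z_n|-nv$, and let $k(n)$ be the number of renewal times up to $n$, so that $k(n)/n\to1/\E[\tau_1]$ almost surely. By (C1) we have $Y_{R_{i+1}}-Y_{R_i}=\xi_i$. Hence, for $n\ge R_1$,
\[
\Big|Y_n-\sum_{i=1}^{k(n)}\xi_i\Big|\le|Y_{R_1}|+\Lambda_{k(n)}+v\tau_{k(n)}.
\]
By Borel--Cantelli, the $k$th term of a square-integrable i.i.d.\ sequence is almost surely $o(\sqrt k)$. So the right-hand side is almost surely $o(\sqrt n)$. Anscombe's theorem now shows that $Y_n/\sqrt n$ converges in law to a centered Gaussian with variance $\E[\xi_1^2]/\E[\tau_1]=\sigma^2$.

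It remains to prove positivity. If $v$ were $0$, all the points $Z_{R_i}$ would coincide almost surely. This is impossible, because $\P[Z_n=y]\le\rho^n$ by \eqref{eq:gap}, so each vertex is visited finitely often. Finally, (C1) shows that $\bT$ contains a generator $s$ and that the word $(s,s^{-1})$ is irreducible. Thus $\xi_1=-2v\ne0$ with positive probability, and $\sigma^2>0$. \qed

\subsection{Analyticity of $v$ and $\sigma^2$}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
For $w=(u_1,\dots,u_n)$ put $\tau(w)=n$ and $\ell(w)=|u_1\cdots u_n|$. For integers $i,j\ge0$ with $i+j\le2$, Theorem~\ref{thm:reg} gives
\begin{equation}\label{eq:series}
\E^\mu[\tau_1^i\ell_1^j]=\sum_{w\in\I}\tau(w)^i\,\ell(w)^j\,\mu(w),\qquad\mu\in\Omega_\nu(B).
\end{equation}
The set $\I$ does not depend on $\mu$, and each term is a monomial in the variables $\mu(u)$, $u\in B$. Fix $\mu_0\in\Omega_\nu(B)$ and $\lambda>0$. On the complex polydisc $\{|\mu(u)|<e^\lambda\mu_0(u),\ u\in B\}$, the series is dominated term by term by the series for $\E^{\mu_0}[e^{\lambda\tau_1}(\tau_1+\ell_1)^2]$. This expectation is finite for small $\lambda$, because under $\mu_0$ the time $R_2$ has exponential moments and
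\[
\|e^{\lambda\tau_1}\ell_1\|_{L^2}\le\sum_{n\ge1}\big\|\,|X_n|\,\big\|_{L^4}\,\|e^{\lambda R_2}\1_{R_2\ge n}\|_{L^4}<\infty.
\]
So the moments \eqref{eq:series} are analytic near $\mu_0$. By \eqref{eq:formulae}, $v$ and $\sigma^2$ are polynomials in these moments and in $1/\E^\mu[\tau_1]$, and hence are analytic. Since $\sigma^2>0$, so is $\sigma$.
\end{proof}

\section{Discussion}

Once a large ubiquitous type is given, the disc is used only to know that $\varphi$ lies in a space on which $P$ is a strict contraction. Planarity is not needed for this. The compactification of any non-elementary hyperbolic group carries a visual metric $\delta$ with $\delta(x,xs)\le Ke^{-a|x|}$ for $s\in S$ and some $a>0$; see \cite[Section 22]{Woess}. Lemma~\ref{lem:energy} then holds in $\ell^q$ for large finite $q$, and $\|P\|_{\ell^q\to\ell^q}\le\rho^{2/q}<1$ by interpolation. With $\ell^q$ in place of $\ell^2$, Section~\ref{sec:ren} is unchanged.

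The conclusions of Theorems~\ref{thm:CLT} and~\ref{thm:analytic} therefore hold for every non-elementary hyperbolic group and finite symmetric generating set that admit a large ubiquitous cone type. Whether large types and ubiquitous types always exist is asked at the end of \cite{HMM}, and we do not settle these questions.

\begin{small}
\begin{thebibliography}{99}

\bibitem{BS} I.~Benjamini and O.~Schramm, Harmonic functions on planar and almost planar graphs and manifolds, via circle packings, \emph{Invent. Math.} 126 (1996), 565--587.

\bibitem{BQ} Y.~Benoist and J.-F.~Quint, Central limit theorem on hyperbolic groups, \emph{Izv. Math.} 80 (2016), 3--23.

\bibitem{Bj} M.~Bj\"orklund, Central limit theorems for Gromov hyperbolic groups, \emph{J. Theoret. Probab.} 23 (2010), 871--887.

\bibitem{Choi} I.~Choi, Central limit theorem and geodesic tracking on hyperbolic spaces and Teichm\"uller spaces, \emph{Adv. Math.} 431 (2023).

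\bibitem{Go17} S.~Gou\"ezel, Analyticity of the entropy and the escape rate of random walks in hyperbolic groups, \emph{Discrete Anal.} (2017), arXiv:1509.06859.

\bibitem{Go22} S.~Gou\"ezel, Exponential bounds for random walks on hyperbolic spaces without moment conditions, \emph{Tunis. J. Math.} 4 (2022), 635--671.

\bibitem{Gut} A.~Gut, \emph{Stopped Random Walks}, 2nd ed., Springer, 2009.

\bibitem{HMM} P.~Ha\"{\i}ssinsky, P.~Mathieu and S.~M\"uller, Renewal theory for random walks on surface groups, \emph{Ergodic Theory Dynam. Systems} 38 (2018), 155--179, arXiv:1304.7625.

\bibitem{Ka} A.~Karlsson, Boundaries and random walks on finitely generated infinite groups, \emph{Ark. Mat.} 41 (2003), 295--306.

\bibitem{Katok} S.~Katok, \emph{Fuchsian Groups}, University of Chicago Press, 1992.

\bibitem{Ke59} H.~Kesten, Full Banach mean values on countable groups, \emph{Math. Scand.} 7 (1959), 146--156.

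\bibitem{Ke63} H.~Kesten, On the number of self-avoiding walks, \emph{J. Math. Phys.} 4 (1963), 960--969.

\bibitem{MS} P.~Mathieu and A.~Sisto, Deviation inequalities for random walks, \emph{Duke Math. J.} 169 (2020), 961--1036.

\bibitem{Sa} S.~Saliani, On Cannon cone types and vector-valued multiplicative functions for a genus-two surface group, \emph{Colloq. Math.} 158 (2019), 77--89.

\bibitem{ST} S.~Sawyer and T.~Steger, The rate of escape for anisotropic random walks in a tree, \emph{Probab. Theory Related Fields} 76 (1987), 207--230.

\bibitem{SZ} A.-S.~Sznitman and M.~Zerner, A law of large numbers for random walks in random environment, \emph{Ann. Probab.} 27 (1999), 1851--1869.

\bibitem{Woess} W.~Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge University Press, 2000.

\end{thebibliography}
\end{small}

\end{document}
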